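# Twisted gradings, and which Hecke algebras with unequal parameters can be categorified

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Hecke algebras with unequal parameters have a monoidal categorification of Soergel type, and in which characteristics. The criterion is a system of cyclotomic equations, whose unknowns record how grading shifts commute with dots. From any solution we build a categorification out of bimodules over a noncommutative ring. For generic parameters this works in every characteristic, including zero, for all dihedral groups, all even Coxeter groups, and all irreducible finite and affine types except $F_4$ and $\tilde F_4$. Those two types require characteristic $2$. The $(3,4,6)$ triangle group has no such categorification with unequal parameters in any characteristic.

## 1. Introduction

### 1.1. Overview

Antor and Elias [AE, §1.7, §6.2] found extra gradings on the Hecke category of certain realizations in characteristic $p$. With them they categorified the Hecke algebra whose parameters $v_s$ are independent, except that $v_s=v_t$ whenever $m_{st}$ is finite and not of the form $2p^k$. This treats each irreducible finite or affine Weyl group in a suitable characteristic. It does not reach two parameters for $B_2$ in characteristic zero, or for $I_2(12)$ in any characteristic.

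One would like to categorify every Hecke algebra with unequal parameters. We show that this is impossible, and find exactly how far one can go.

- If conjugation by a grading shift is allowed to rescale morphisms, there are many new Hecke categories, and Soergel's categorification theorem holds for them.
- Every categorification, however it was built, produces rescaling factors which satisfy explicit equations.
- For some Coxeter groups the equations have no solution.
- For ordinary grading shifts, the restriction $m_{st}=2p^k$ of [AE] is necessary.

### 1.2. What is being classified

Let $\Bbbk$ be an algebraically closed field and $(W,S)$ a Coxeter system with $S$ finite. Let $A$ be a torsion-free abelian group, and let $L\colon S\to A$ be constant on conjugacy classes. As in [AE], we assume that some homomorphism $\operatorname{pos}\colon A\to\mathbb Z$ is positive on $L(S)$. We extend $L$ additively to words, and to $W$ using reduced words. We call $L$ *generic* if its values on the conjugacy classes form a basis of $A$.

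Write $\mathbb Z[A]=\bigoplus_a\mathbb Zv^a$ and $v_s=v^{L(s)}$. The Hecke algebra $H$ has standard basis $\{\delta_w\}$ over $\mathbb Z[A]$, with $\delta_s^2=(v_s^{-1}-v_s)\delta_s+1$. Let $\tau(h)$ be the coefficient of $\delta_1$ in $h$. If $W_I$ is finite with longest element $w_I$, put
$$b_I=\sum_{y\in W_I}v^{L(w_I)-L(y)}\delta_y .$$
In particular $b_s=\delta_s+v_s$. For a word $\underline w$, let $b_{\underline w}$ be the corresponding product of the $b_s$.

**Definition 1.1.** A *categorification* of $H$ consists of

- a $\Bbbk$-linear additive Karoubian monoidal category $\mathcal C$ with finite-dimensional morphism spaces,
- a monoidal functor $a\mapsto U_a$ from the group $A$ to $\mathcal C$, and
- an isomorphism of the split Grothendieck ring of $\mathcal C$ with $H$, sending $[U_a]$ to $v^a$.

We require that, whenever $|I|\le2$ and $W_I$ is finite, $b_I$ is the class of an indecomposable object $B_I$ which is its own monoidal dual.

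Put $\operatorname{Hom}^\bullet(X,Y)=\bigoplus_a\operatorname{Hom}(U_a\otimes X,Y)$ and $R=\operatorname{End}^\bullet(\mathbb 1)$. We say that $\mathcal C$ satisfies the *Hom formula* if $\operatorname{End}(\mathbb 1)=\Bbbk$ and, for each Bott–Samelson object $B_{\underline w}=B_{s_1}\otimes\cdots\otimes B_{s_n}$, the left $R$-module $\operatorname{Hom}^\bullet(\mathbb 1,B_{\underline w})$ is free of graded rank $\tau(b_{\underline w})$. By adjunction this is Soergel's formula for morphisms between Bott–Samelson objects.

The objects $U_a$ are the grading shifts. By the Krull–Schmidt property, $U_a\otimes X\cong X\otimes U_a$ for every $X$. We ask nothing more of these isomorphisms.

### 1.3. Twisting the grading

Let $\Phi_n$ denote the $n$-th cyclotomic polynomial.

**Definition 1.2.** Suppose that $S$ is partitioned into *blocks*, each a union of conjugacy classes, and that we are given characters $\chi_s\colon A\to\Bbbk^\times$. Suppose that $L(s)$ and $\chi_s$ depend only on the block of $s$. Put
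$$q_{st}=\chi_t(2L(s)),\qquad q_s=q_{ss},\qquad \zeta_{st}=q_{st}q_{ts}.$$
Call $s$ *fermionic* if its block is $\{s\}$ and $q_s=-1$. These data form a *twist* if the following hold for all $s\ne t$.

- **(T1)** If $s,t$ are in the same block and $m_{st}<\infty$, then $q_s=1$ or $\Phi_{m_{st}}(q_s)=0$.
- **(T2)** If $s,t$ are in different blocks, then $\zeta_{st}=1$, unless $m_{st}>2$ and both are fermionic.
- **(T3)** If $s,t$ are in different blocks and $m_{st}=2d$ with $2\le d<\infty$, then $\Phi_d(q_sq_t\zeta_{st})=0$.

For generic $L$ the blocks are the conjugacy classes. The scalars $q_s$ (one per class) and $\zeta_{st}$ (one per pair of classes) are then independent unknowns.

**Theorem 1.3.** *Consider the following statements.*

1. *$(W,S,L)$ has a twist over $\Bbbk$.*
2. *$H$ has a categorification over $\Bbbk$ which satisfies the Hom formula.*
3. *$H$ has a categorification over $\Bbbk$.*

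*Then (1) and (2) are equivalent. If $L$ is generic, or if every $m_{st}$ is finite, all three are equivalent.*

*Given (1), the category can be chosen rigid, with indecomposable objects $B_w\otimes U_a$ for $w\in W$ and $a\in A$, where $[B_w]\in\delta_w+\sum_{y<w}\mathbb Z[A]\delta_y$.*

So a twist gives $H$ a unitriangular basis with structure constants in $\mathbb N[A]$. We do not know whether (3) implies (1) when $L$ is not generic and some $m_{st}$ is infinite.

### 1.4. Consequences

The following is proved in §5.

**Corollary 1.4.**

1. *With generic parameters, $H$ has a categorification satisfying the Hom formula, in every characteristic, in each of these cases: $W$ is dihedral; all finite $m_{st}$ with $s\neq t$ are even; $W$ is irreducible of finite or affine type other than $F_4,\tilde F_4$.*
2. *In types $F_4$ and $\tilde F_4$ with $L$ non-constant, a categorification exists if and only if $\operatorname{char}\Bbbk=2$.*
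3. *If $W$ has rank three with labels $3,4,6$ and $L$ is non-constant, then no categorification exists.*
4. *In type $B_n$ with $n\ge4$ and $A=\mathbb Z$, let $L$ equal $a>0$ on the subdiagram $A_{n-1}$ and $b>0$ on the other node, with $a\ne b$. A categorification exists if and only if $\operatorname{char}\Bbbk=2$ or $a/\gcd(a,b)$ is even.*
5. *If a categorification comes from an ordinary $A$-graded monoidal category, then $L(s)\ne L(t)$ forces $m_{st}\in\{2,\infty\}$, or $m_{st}=2p^k$ with $p=\operatorname{char}\Bbbk$.*

### 1.5. Related work

The closest result is that of [AE], whose parameters are those allowed by $\chi_s=1$. Folding, due to Lusztig [Lu, Ch. 16] and studied further in [El], realizes quasi-split parameters in a *weighted* Grothendieck group. That is a different notion from Definition 1.1. Untwisted realizations in which roots may vanish are treated by Hazi [Ha].

Two special cases of the operator relations in §2 are known. For two fermionic colors they define the Nichols algebra attached to $\mathfrak{sl}(2|1)$ at a root of unity, see [AA]. In type $B$ they occur in the enhanced nilHecke algebra of Naisse and Vaz [NV], see [RV, Proposition 1.10]. These examples suggested the construction.

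In §3 we use Libedinsky's light leaves [Li], and deduce the categorification theorem from them as in [EW] and [Ab]. Localization is not available here, and free noncommuting variables take its place. Lemma 4.1 is a variant of the description of cell 2-representations by projective functors, due to Mazorchuk and Miemietz [MM].

## 2. Twisted Demazure operators

### 2.1. One color

**Definition 2.1.** A *Demazure system* is a nonzero algebra $T$ with commuting automorphisms $K_s$, linear operators $\partial_s$, elements $\alpha_s$, and scalars $q_{st}\in\Bbbk^\times$, subject to the rules below. Here $q_s=q_{ss}$ and $\sigma_s(f)=K_s(f)-\partial_s(f)\alpha_s$.
$$\partial_tK_s=q_{st}K_s\partial_t,\qquad K_s(\alpha_t)=q_{st}\alpha_t, \tag{2.1}$$
$$f\alpha_s=\alpha_sK_s(f),\qquad \partial_s(fg)=\partial_s(f)g+\sigma_s(f)\partial_s(g), \tag{2.2}$$
$$\partial_s^2=0,\qquad \partial_s(\alpha_s)=1+q_s. \tag{2.3}$$

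We again write $\zeta_{st}=q_{st}q_{ts}$, and we identify elements of $T$ with left multiplication operators. When only one color is involved we omit the subscript.

By (2.2), $\sigma$ is multiplicative. Using only (2.1) and (2.2), if $\partial^2f=\partial^2g=0$ then
$$\partial^2(fg)=(\sigma\partial+\partial\sigma)(f)\,\partial(g)=K\partial(f)\,\bigl(1+q-\partial(\alpha)\bigr)\,\partial(g). \tag{2.4}$$

In a Demazure system $\sigma(\alpha)=-\alpha$, $(\alpha\partial)^2=(1+q)\alpha\partial$, and $\sigma=K(1-q^{-1}\alpha\partial)$. Hence the operator
$$u_s=1-\alpha_s\partial_s$$
has inverse $1-q_s^{-1}\alpha_s\partial_s$, commutes with every $K_t$, and satisfies $\sigma_su_s=K_s$. So $\sigma_s$ and $u_s$ are algebra automorphisms.

### 2.2. Two colors

The next computation governs both directions of Theorem 1.3. Let $\mu\colon T\otimes_\Bbbk T\to T$ be multiplication.

**Lemma 2.2.** *Fix $s\ne t$, and suppose we are in one of two situations.*

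*(a) We have $\partial_s(\alpha_t)=\partial_t(\alpha_s)=0$, and either $\zeta_{st}=1$ or $\alpha_s=\alpha_t=0$. Put $z=\partial_s\partial_t-q_{ts}\partial_t\partial_s$, $Q=q_sq_t\zeta_{st}$, and*
$$Z_1=z\otimes u_su_t,\qquad Z_2=(1-\zeta_{st})K_s\partial_t\otimes\partial_s,\qquad Z_3=\sigma_t\sigma_s\otimes z.$$

*(b) We have $K_s=K_t$, $\alpha_s=\alpha_t$ and $q_s=q_t=q_{st}=q_{ts}$. Put $z=\sigma_s(\partial_s-\partial_t)$, $Q=q_s$, and*
$$Z_1=z\otimes K_s,\qquad Z_2=0,\qquad Z_3=\sigma_s\sigma_t\otimes z.$$

*Then $Z_2^2=0$, and $z$ commutes up to nonzero scalars with the automorphisms appearing in $Z_1$ and $Z_3$. Moreover, with Gaussian multinomial coefficients,*
$$z^n\mu=\mu\sum_{i+j+l=n}\binom{n}{i,j,l}_QZ_3^lZ_2^jZ_1^i. \tag{2.5}$$

*Proof.* Clearly $Z_2^2=0$. By the $Q$-multinomial theorem, (2.5) follows once we show $z\mu=\mu(Z_1+Z_2+Z_3)$ and $Z_iZ_j=QZ_jZ_i$ for $i<j$.

(a) The Leibniz rule gives
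$$\partial_s\partial_t(fg)=\partial_s\partial_t(f)g+\sigma_s\partial_t(f)\partial_s(g)+\partial_s\sigma_t(f)\partial_t(g)+\sigma_s\sigma_t(f)\partial_s\partial_t(g),$$
and likewise with the colors exchanged. From the definition of $\sigma$ and $\alpha_s\alpha_t=q_{ts}\alpha_t\alpha_s$ we obtain
$$\begin{aligned}(\sigma_s\partial_t-q_{ts}\partial_t\sigma_s)(f)&=(1-\zeta_{st})K_s\partial_t(f)-z(f)\alpha_s,\\ (\partial_s\sigma_t-q_{ts}\sigma_t\partial_s)(f)&=-z(f)\alpha_t,\\ (\sigma_s\sigma_t-\sigma_t\sigma_s)(f)&=z(f)\alpha_t\alpha_s.\end{aligned}$$
Since $u_su_t=1-\alpha_s\partial_s-\alpha_t\partial_t+\alpha_t\alpha_s\partial_s\partial_t$, the formula for $z\mu$ follows.

We have $\partial_sz=-q_{ts}z\partial_s$ and $z\partial_t=-q_{ts}\partial_tz$. If $\zeta_{st}=1$, the formula for $z\mu$ gives $z\alpha_s=-q_{ts}\alpha_sz$ and $z\alpha_t=-q_{st}\alpha_tz$, so $z$ commutes with $u_s$ and $u_t$. If $\zeta_{st}\neq1$ then $u_s=u_t=1$. Either way $z\sigma_t\sigma_s=Q\sigma_t\sigma_sz$, whence $Z_1Z_3=QZ_3Z_1$.

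If $Z_2\ne0$ then $q_s=q_t=-1$ by (2.3), so $Q=\zeta_{st}$. The relations above give $Z_1Z_2=-q_s\zeta_{st}Z_2Z_1$ and $Z_2Z_3=-q_t\zeta_{st}Z_3Z_2$, as required.

(b) Put $y=\partial_s-\partial_t$. Subtracting the two Leibniz rules gives
$$y(fg)=y(f)u_s(g)+\sigma_t(f)y(g).$$
Applying $\sigma_s$ yields the formula for $z\mu$. Next, $y\alpha_s=-\alpha_sy$, $y\partial_s=-\partial_ty$ and $y\partial_t=-\partial_sy$. So $yu_s=u_ty$ and $y\sigma_s=Q\sigma_ty$, and similarly with the colors exchanged. Therefore $z\sigma_s\sigma_t=Q^2\sigma_s\sigma_tz$. As $zK_s=QK_sz$, we get $Z_1Z_3=QZ_3Z_1$. ∎

The powers of $z$ are braid relations. In case (a), and in case (b) up to an invertible operator on the left, $z^n$ equals respectively
$$(\partial_s\partial_t)^n+(-q_{ts})^n(\partial_t\partial_s)^n,\qquad \underbrace{\partial_s\partial_t\cdots}_n+(-1)^n\underbrace{\partial_t\partial_s\cdots}_n. \tag{2.6}$$

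We also use a standard consequence of the $q$-Lucas theorem. For $n\ge2$,
$$\binom ni_Q=0\ \text{ for all }0<i<n\quad\Longleftrightarrow\quad\Phi_n(Q)=0. \tag{2.7}$$
Indeed, both sides say that $n$ is the order of $Q$, multiplied in characteristic $p$ by a power of $p$.

### 2.3. A noncommutative polynomial ring

Fix a twist until the end of §3. For $m=m_{st}<\infty$ we will impose the relation
$$\underbrace{\partial_s\partial_t\cdots}_m=c_{st}\underbrace{\partial_t\partial_s\cdots}_m. \tag{2.8}$$
For different blocks $c_{st}=-(-q_{ts})^{m/2}$. Within a block, $c_{st}=1$ if $q_s=1$, and $c_{st}=(-1)^{m-1}$ otherwise. We have $c_{st}c_{ts}=1$, because for different blocks $\zeta_{st}$ is either $1$ or a root of $\Phi_{m/2}$.

**Lemma 2.3.** *There is a vector space $\Xi$ with basis $\{\xi_w\}_{w\in W}$, and operators $\partial_s$ on it satisfying (2.8), such that $\partial_s\xi_w\in\Bbbk^\times\xi_{sw}$ if $sw>w$ and $\partial_s\xi_w=0$ otherwise.*

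*Proof.* It suffices to find a $\Bbbk^\times$-valued function $\theta$ on reduced words which is multiplied by $c_{st}$ under each braid move $ts\cdots\to st\cdots$. One then puts $\xi_{\underline w}=\theta(\underline w)\xi_w$, and $\partial_s\xi_{\underline w}=\xi_{s\underline w}$ when $s\underline w$ is reduced.

A reduced word for $w$ orders the inversions $s_1\cdots s_i\cdots s_1$ of $w$. A braid move reverses a consecutive run of them, consisting of all the reflections in one finite parabolic subgroup $P$ of rank two. Two such subgroups share at most one reflection, so the order within any other one is unchanged.

Fix a base word for $w$. By Matsumoto's theorem, in any other reduced word each $P$ keeps its order or has it reversed. To each reversed $P$ attach $c_{st}$, where its first and last reflections are simultaneously conjugate to $s$ and $t$. This is unambiguous, as $c_{st}$ depends only on $m_{st}$ and the two blocks. The product of these factors is the desired $\theta$, because $c_{st}c_{ts}=1$. ∎

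For each block $J$ write $q_J=q_s$ for $s\in J$, and define a space $V_J$ as follows.

- If $J=\{s\}$ is fermionic, then $V_J=0$ and $\alpha_s=0$.
- Otherwise, if $q_J\ne1$, then $V_J=\Bbbk\alpha_J$. For $s\in J$ put $\alpha_s=\alpha_J$ and $\partial_s(\alpha_J)=1+q_J$.
- Otherwise $V_J$ has basis $\{\alpha_s\}_{s\in J}$, and $\partial_s(\alpha_t)=-2\cos(\pi/m_{st})$. We specialize these algebraic integers to $\Bbbk$ along a fixed ring homomorphism.

Put $\partial_s(V_J)=0$ for $s\notin J$.

Consider the tensor algebra on the spaces $V_J$ and countably many copies of $\Xi$. Grade it by the free abelian group on the blocks, with $V_J$ in degree $J$, each $\xi_1$ in degree $0$, and $\partial_s$ of degree $-J$ on $\Xi$ for $s\in J$. For $a\in A$, let $K_a$ act in degree $\sum n_JJ$ by $\prod\chi_J(a)^{n_J}$. Put $K_s=K_J=K_{2L(s)}$ for $s\in J$.

Let $T$ be the quotient by the relations
$$fr=rK_J(f)\qquad\text{for all }f\text{ and all }r\in V_J. \tag{2.9}$$
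For two distinct blocks with $V_J,V_{J'}\ne0$, the two resulting commutation rules agree by (T2). So $T$ is an iterated twisted tensor product
$$T=\Bbbk\langle\text{copies of the }\xi_w\rangle\otimes R,\qquad R=\bigotimes_JR_J.$$
In the three cases above, $R_J$ is $\Bbbk$, $\Bbbk[\alpha_J]/(\alpha_J^2)$, or $\operatorname{Sym}(V_J)$.

**Proposition 2.4.** *The operators $\partial_s$ extend to a Demazure system on $T$ which satisfies (2.8).*

*Proof.* Use the Leibniz rule to extend $\partial_s$ to a map from the tensor algebra to $T$. The formula $\sigma_s(f)=K_s(f)-\partial_s(f)\alpha_s$ propagates from generators to products by (2.9). So we need only check that $\partial_s$ kills the relations. For $r\in V_J$,
$$\partial_s\bigl(fr-rK_J(f)\bigr)=\begin{cases}(1-\zeta_{sJ})\,\partial_s(f)\,r&s\notin J,\\ (1-q_J)\,\partial_s(f)\bigl((1+q_J)r-\partial_s(r)\alpha_s\bigr)&s\in J.\end{cases}$$
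The first expression vanishes by (T2), and the second by the choice of $V_J$. Now (2.1) holds by homogeneity, and $\partial_s^2=0$ by (2.4).

Relation (2.8) holds on generators. It remains to see that the elements on which it holds form a subalgebra.

For different blocks use Lemma 2.2(a) with $n=m_{st}/2$. Within a block with $q_J\ne1$ use Lemma 2.2(b) with $n=m_{st}$. By (T1)–(T3) and (2.7), we have $z^n\mu=\mu(Z_1^n+Z_3^n)$. So $\ker z^n$ is a subalgebra, and we conclude by (2.6).

Finally let $s,t\in J$ with $q_J=1$. Then $T$ embeds in $\operatorname{Frac}(R_J)\otimes_{R_J}T$. There $u_s$ is an involution, semilinear for the reflection $s$, and $\partial_s=\alpha_s^{-1}(1-u_s)$. Expand both sides of (2.8) in alternating words in $u_s,u_t$. The coefficients are specializations of those for the geometric representation over $\mathbb R$; their denominators are products of roots, which stay nonzero.

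The classical Demazure operators satisfy the braid relations [EMTW, §4.3], and distinct field automorphisms are linearly independent. So all terms cancel except the longest, and the difference of the two sides is a nonzero multiple of $u_su_t\cdots-u_tu_s\cdots$. Its kernel is the equalizer of two automorphisms, which is a subalgebra. ∎

## 3. The twisted Hecke category and its Grothendieck group

### 3.1. Bimodules

Give $T$ the $A$-grading in which the block of $s$ has degree $2L(s)$. Then $R$ is finite-dimensional in each degree. Also $R=\Bbbk\oplus R_+$, where $\operatorname{pos}$ is positive on the degrees of $R_+$. For $r\in R_a$ we have $fr=rK_a(f)$.

We work with graded $T$-bimodules, and $\otimes$ means $\otimes_T$. Let $U_a$ be free on a generator $e_a$ of degree $a$, with $fe_a=e_aK_a(f)$. A morphism $M\otimes U_a\to N$ is the same as a left-linear map $\phi\colon M\to N$ which raises degrees by $a$ and satisfies $\phi(mf)=\phi(m)K_a(f)$. We call it a *map of degree $a$*.

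Choose reduced words to define operators $\partial_w$. They are left $T$-linearly independent, as one sees by applying them to $\xi_1$. For $W_I$ finite, put
$$D_I=\bigoplus_{w\in W_I}T\partial_w\subset\operatorname{End}_\Bbbk(T),\qquad B_I=D_I\otimes U_{L(w_I)}.$$
Then $D_I$ is a subring, and the $\partial_w$ are also a right basis. Conjugation by $K_a$ is an automorphism of $D_I$, again written $K_a$. It rescales each $\partial_w$ and fixes each $u_s$, and it gives $D_I\otimes U_a\cong U_a\otimes D_I$.

Put $D_{\underline w}=D_{s_1}\otimes\cdots\otimes D_{s_n}$, so that $B_{\underline w}\cong D_{\underline w}\otimes U_{L(\underline w)}$. The *twisted Hecke category* $\mathcal H$ consists of the summands of finite sums of bimodules $D_{\underline w}\otimes U_a$.

The pure tensors in $1$ and $\partial$ form a left basis of $D_{\underline w}$. For $M=D_{\underline w}$ or $D_I$, let $M^\circ$ be the left $R$-span of its basis. It is an $R$-bimodule. Write
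$$\mathbf t=\partial\otimes\cdots\otimes\partial,\qquad \mathbf u=u\otimes\cdots\otimes u.$$
By positivity, $\mathbf t$ spans $D^\circ_{\underline w}$ in its degree.

In $D_s$ we have $\partial\cdot f=K(f)\partial+\partial(f)u$. Hence, for any copy of $\Xi$ and any $m\in M^\circ$, there are unique $m_y\in M^\circ$ with
$$m\,\xi_1=\sum_{y\in W}\xi_y\,m_y,$$
and $m_1=m$. The same rule shows that for a reduced word $\underline x$ and $m\in D^\circ_{\underline x}$,
$$m_y=0\text{ unless }y\le x,\qquad \mathbf t_x\in\Bbbk^\times\mathbf u. \tag{3.1}$$

**Lemma 3.1.** *Let $\phi\colon M\to N$ be a map of any degree between bimodules of the form $D_{\underline w}$ or $D_I$. Then $\phi(M^\circ)\subset N^\circ$, and $\phi(m_y)=\phi(m)_y$.*

*Proof.* For $m\in M^\circ$ write $\phi(m)=\sum f_jn_j$ in the basis of $N$. Choose a copy of $\Xi$ which appears in no $f_j$. As $K_a(\xi_1)=\xi_1$, we have $\phi(m)\xi_1=\sum_y\xi_y\phi(m_y)$.

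Every word occurring on the right begins with a letter from this copy. On the left, the words in the $j$-th coordinate which end in $\xi_1$ make up $f_j\xi_1$. Thus $f_j\in R$. The same equation now gives the second claim. ∎

In particular $\mathcal H$ has finite-dimensional morphism spaces, so it is Krull–Schmidt. Also $\operatorname{End}^\bullet(T)=R$.

**Lemma 3.2.** *Let $W_I$ be finite, and let $\underline w$ be a reduced word for $w_I$.*

1. *$B_I$ is self-dual.*
2. *There are degree zero maps $D_{\underline w}\to D_I\to D_{\underline w}$ with $\mathbf t\mapsto\partial_{w_I}\mapsto\mathbf t$.*
3. *$\operatorname{End}(D_I)=\Bbbk$. Hence $B_I$ is an indecomposable summand of $B_{\underline w}$.*

*Proof.* (1) Let $\operatorname{tr}(d)$ be the left coefficient of $\partial_{w_I}$ in $d$. Then $\operatorname{tr}(df)=\operatorname{tr}(d)\,\sigma_{s_1}\cdots\sigma_{s_n}(f)$. Let $g=u_{s_n}\cdots u_{s_1}$, a unit of $D_I$. Since $\sigma_su_s=K_s$, the assignment $d\mapsto\operatorname{tr}(dg^{-1})$ is a map of degree $2L(w_I)$.

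Now $\operatorname{tr}(\partial_x\partial_y)$ is a nonzero scalar if $xy=w_I$, and is zero otherwise. So $d\mapsto\operatorname{tr}(-\cdot dg^{-1})$ identifies $D_I\otimes U_{2L(w_I)}$ with the bimodule of left-linear maps $D_I\to T$. This is the monoidal dual of $D_I$.

(2) The first map is multiplication, rescaled. Multiplication is surjective, also for the reversed word. Dualizing the latter surjection gives an injection $D_I\to D_{\underline w}$ of degree zero. By Lemma 3.1 it sends $\partial_{w_I}$ to a nonzero multiple of $\mathbf t$.

(3) Let $\phi$ be an endomorphism and put $\operatorname{ev}(d)=d(1)$. Then $\operatorname{ev}\phi(\partial_x)\in R_{-2L(x)}$, which is zero for $x\ne1$. So $\operatorname{ev}\phi=c\operatorname{ev}$ for a scalar $c$, and $\phi(d)(f)=\operatorname{ev}\phi(d\cdot f)=c\,d(f)$. ∎

Thus $\mathcal H$ is rigid. By (2) and Matsumoto's theorem, any two reduced words for the same element are related by a degree zero *braid map* $D_{\underline x}\to D_{\underline x'}$ sending $\mathbf t$ to $\mathbf t$.

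The startdot is the inclusion $\iota\colon T\to D_s$. We also need the trivalent vertex.

**Lemma 3.3.** *There is a map $\Delta\colon D_s\to D_s\otimes D_s$ of degree $-2L(s)$ with*
$$\Delta(\partial)=\partial\otimes\partial,\qquad \Delta(u)=u\otimes\partial+q^{-1}\partial\otimes u,$$
$$\Delta(1)=1\otimes\partial+q^{-1}\partial\otimes u=q^{-1}(\partial\otimes1-u\otimes\partial).$$

*Proof.* Define $\Delta$ on the left basis $\{\partial,u\}$. The formulas for $\Delta(1)$ follow from $1=u+\alpha\partial$ and $\partial\cdot\alpha=q+u$. We compute
$$(\partial\otimes\partial)f=K^2(f)\,\partial\otimes\partial+\partial K(f)\,u\otimes\partial+K\partial(f)\,\partial\otimes u=\Delta(\partial\cdot K(f)).$$
So $\Delta(d)f=\Delta(d\cdot K(f))$ for all $d\in T\partial T$. This includes $\partial(\xi_1)u=\partial\cdot\xi_1-\xi_1\partial$. Since $\partial(\xi_1)$ is not a zero divisor, the identity holds for $d=u$ as well. ∎

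### 3.2. Light leaves and the size of morphism spaces

Let $e$ be a subexpression of $\underline w$, expressing $\underline w^e$. Label an index U or D according to whether its letter lengthens or shortens the element expressed so far, and append $e_i\in\{0,1\}$. The *defect* of $e$ is $\sum_{U0}L(s_i)-\sum_{D0}L(s_i)$. Deodhar's formula [AE, §6.2] gives
$$\tau(b_{\underline w})=\sum_{\underline w^e=1}v^{\operatorname{defect}(e)}.$$

**Proposition 3.4.** *There are maps $\lambda_e\colon D_{\underline x}\to D_{\underline w}$ of degree $-2\sum_{D}L(s_i)$, where $\underline x$ is a reduced word for $\underline w^e$, with the following properties.*

1. *The elements $\lambda_e(\mathbf t)$ form a left $R$-basis of $D^\circ_{\underline w}$.*
2. *For each $x\in W$, the elements $\lambda_e(\mathbf u)$ with $\underline w^e=x$ are linearly independent modulo $R_+D^\circ_{\underline w}$.*

*Proof.* Start from the identity of $T$, and append one letter $s$ at a time. Let $\lambda$ have degree $a$ and source $D_{\underline x}$, and put $m=\lambda(\mathbf t)$ and $m'=\lambda(\mathbf u)$. If $xs<x$, first precompose with a braid map so that $\underline x$ ends in $s$. This fixes $m$, and it rescales $m'$ by (3.1) and Lemma 3.1.

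Put $\tilde\lambda=\lambda\otimes K_a$. The new maps are given in the table. We omit nonzero scalars, and $*$ denotes some element of $D^\circ_{\underline w}$.

| label | map | expresses | image of $\mathbf t$ | image of $\mathbf u$ |
|---|---|---|---|---|
| U0 | $\tilde\lambda(\mathrm{id}\otimes\iota)$ | $x$ | $m\otimes1$ | $m'\otimes1$ |
| U1 | $\tilde\lambda$ | $xs$ | $m\otimes\partial$ | $m'\otimes u$ |
| D0 | $\tilde\lambda(\mathrm{id}\otimes\Delta)$ | $x$ | $m\otimes\partial$ | $m'\otimes\partial+*\otimes u$ |
| D1 | $\tilde\lambda(\mathrm{id}\otimes\Delta\iota)$ | $xs$ | $m\otimes1+*\otimes\partial$ | $m'\otimes\partial+*\otimes1$ |

Property (1) follows by triangularity with respect to the basis $\{1,\partial\}$ of the last factor.

For (2), an element $y$ with $ys>y$ is reached only by U0 and D1, and we use the same basis. An element with $ys<y$ is reached only by U1 and D0, and we use the basis $\{u,\partial\}$. ∎

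**Corollary 3.5.** *The maps $\lambda_e$ with $\underline w^e=1$ form an $R$-basis of $\operatorname{Hom}^\bullet(T,D_{\underline w})$. The Hom formula holds in $\mathcal H$.*

*Proof.* A map from $T$ is determined by the image $m$ of $1$. This lies in $D^\circ_{\underline w}$ and satisfies $m_x=0$ for $x\ne1$. Write $m=\sum r_e\lambda_e(\mathbf t)$, and let $x$ be maximal among the $\underline w^e$ with $r_e\ne0$.

By (3.1), $m_x=\sum_{\underline w^e=x}r'_e\lambda_e(\mathbf u)$, where $r'_e\ne0$ whenever $r_e\ne0$. By Proposition 3.4(2) and Nakayama's lemma, these $\lambda_e(\mathbf u)$ are part of an $R$-basis. So $m_x\ne0$, which forces $x=1$. This proves spanning, and independence is Proposition 3.4(1).

When $\underline w^e=1$ we have $\sum_{U1}L(s_i)=\sum_{D1}L(s_i)$. So the degree of $\lambda_e$ as a map to $B_{\underline w}$ is its defect. ∎

### 3.3. The categorification theorem

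**Theorem 3.6.** *$\mathcal H$ is a categorification of $H$ with all the properties listed in Theorem 1.3.*

*Proof.* We first find the indecomposable objects. By adjunction, maps $D_{\underline y}\to D_{\underline w}$ correspond to maps $T\to D_{\underline w}\otimes D_{\underline y^{\mathrm{rev}}}$. Each light leaf for the concatenated word factors through some $\lambda_e\otimes K_a$, with $e$ a subexpression of $\underline w$. Hence every map $D_{\underline y}\to D_{\underline w}$ is a sum of maps factoring through the $\lambda_e$. Applied to identity maps, this shows that each indecomposable object is a shift of a summand of some $B_{\underline x}$ with $\underline x$ reduced.

Now take $\underline y=\underline w=\underline x$ reduced. Exactly one light leaf passes through $x$ at the halfway point, and its defect is zero. So $\operatorname{End}(B_{\underline x})$ has dimension at most one modulo maps which factor through shifts of reduced Bott–Samelson objects for elements $y<x$. Therefore at most one indecomposable summand of $B_{\underline x}$, counted with multiplicity, fails to occur in those lower objects.

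Let $B_x$ be the summand whose idempotent fixes $\mathbf t$. It does not occur in a lower object, by (3.1) and Lemma 3.1. Braid maps in both directions compose to an endomorphism which fixes $\mathbf t$, so $B_x$ does not depend on $\underline x$. Thus
$$[B_{\underline x}]\in[B_x]+\sum_{y<x}\mathbb N[A][B_y].$$
In particular the classes $[B_{\underline x}]$, one for each $x\in W$, span the Grothendieck ring over $\mathbb Z[A]$.

Suppose $\sum p_{\underline w}[B_{\underline w}]=0$, and put $h=\sum p_{\underline w}b_{\underline w}$. Multiplying by $[B_{\underline y}]$ and applying Corollary 3.5 gives $\tau(hb_{\underline y})=0$ for all $\underline y$. As $\tau(\delta_x\delta_y)$ is $1$ for $xy=1$ and $0$ otherwise, $h=0$.

So $[B_{\underline w}]\mapsto b_{\underline w}$ is a well-defined algebra map. It takes a spanning set to a basis, so it is an isomorphism, and the $[B_x]$ are unitriangular.

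It remains to compute $[B_I]$. By Lemma 3.3, $\{1\otimes1,\Delta(1)\}$ is a basis of $D_s\otimes D_s$ as a right $D_s$-module. Hence for $s\in I$,
$$D_s\otimes D_I\cong D_I\oplus(U_{-2L(s)}\otimes D_I).$$
Thus $b_s[B_I]=(v_s+v_s^{-1})[B_I]$ for all $s\in I$. Since $[B_I]$ lies in the parabolic subalgebra, it is a nonzero multiple of $b_I$, and so it involves $\delta_{w_I}$. By Lemma 3.2(3), $B_I\cong B_{w_I}$ and the multiple is $1$. ∎

## 4. Every categorification is twisted

Now let $\mathcal C$ be any categorification of $H$. We omit the symbol $\otimes$, and suppress the isomorphisms $U_aU_b\cong U_{a+b}$. Objects with the same class are isomorphic.

### 4.1. Recovering the coinvariant algebra

Fix $I$ with $1\le|I|\le2$ and $W_I$ finite, and put $P=B_I$. Let $\mathcal C_I$ be the full additive monoidal subcategory generated by $P$, the $U_a$, and the $B_s$ for $s\in I$. For $X\in\mathcal C_I$ we have $b_I[X]=\pi_Xb_I$ with $\pi_X\in\mathbb N[A]$. In particular
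$$\pi_{B_s}=v_s+v_s^{-1},\qquad \pi_P=\sum_{y\in W_I}v^{L(w_I)-2L(y)}.$$

**Lemma 4.1.** *There is a graded local algebra $C$, with augmentation $\varepsilon\colon C\to\Bbbk$, and a monoidal functor $\Psi$ from $\mathcal C_I$ to graded $C$-bimodules, with the following properties. Each $\Psi(X)$ is right free of graded rank $\pi_X$. The right module $\Bbbk\otimes_C\Psi(P)$ is a shift of $C$, and has graded dimension $\pi_P$.*

*Proof.* The algebra $E=\operatorname{End}^\bullet(P)$ is graded local, with maximal ideal $\mathfrak n$ and residue field $\Bbbk$. Put $\Gamma(X)=\operatorname{Hom}^\bullet(P,PX)$. As $PX$ is a sum of shifts of $P$, this is an $E$-bimodule which is right free of rank $\pi_X$. For the same reason, $g\otimes h\mapsto(gX')\circ h$ is an isomorphism $\Gamma(X)\otimes_E\Gamma(X')\to\Gamma(XX')$.

So $\Gamma$ is monoidal, and $F=-\otimes_E\Gamma(P)$ is self-adjoint. Put $N=F(\Bbbk)$. Then $N\cong\operatorname{Hom}_E(\Gamma(P),\Bbbk)$ has graded dimension $\pi_P$.

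We claim that $N$ is cyclic. We leave shifts out of the notation. By the zigzag identity $\operatorname{ev}P\colon PPP\to P$ is a split epimorphism. Decompose $PP$ into shifts of $P$. Since $\operatorname{End}(P)$ is local, some component $\rho\colon P\to\mathbb 1$ of $\operatorname{ev}$ has $\rho P$ split, with a section $j\in\Gamma(P)$.

Let $g\in\Gamma(P)$ be homogeneous. Modulo $jE$ we may assume $(\rho P)g=0$. Write $g=(g'P)(P\operatorname{coev})$ with $g'\colon PP\to P$. By adjunction $\rho g'=0$, so $g'$ is not a split epimorphism, and all its components lie in $\mathfrak n$. Hence $g\in\mathfrak n\Gamma(P)$. So $j$ generates $N$.

For $X\in\mathcal C_I$, the module $N\otimes_E\Gamma(X)=\Bbbk\otimes_E\Gamma(PX)$ is a sum of shifts of $N$, with graded multiplicity $\pi_X$. In particular, counting all degrees,
$$\dim\operatorname{End}_E(N)=\dim\operatorname{Hom}_E(FN,\Bbbk)=|W_I|=\dim N.$$
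So every element of $N$ is the image of $j$ under an endomorphism. Thus the annihilator of $j$ kills $N$, and $N$ is a shift of $C=E/\operatorname{Ann}(N)$.

Put $\Psi(X)=C\otimes_E\Gamma(X)$. As a right module this is a sum of shifts of $C$. It is therefore a $C$-bimodule, and $\Psi$ inherits the monoidal structure of $\Gamma$. ∎

Write $\mathfrak m=\ker\varepsilon$ and $\bar\Psi=\Bbbk\otimes_C\Psi$. Choose generators $e_a\in\Psi(U_a)$ of degree $a$, and define automorphisms $K_a$ of $C$ by $fe_a=e_aK_a(f)$. Modulo $\mathfrak m$ we have $e_ae_b=\nu(a,b)e_be_a$, where $\nu$ is an alternating bicharacter.

A morphism $r\colon U_a\to\mathbb 1$ gives an element $r_I=\Psi(r)(e_a)\in C_a$. It satisfies $fr_I=r_IK_a(f)$.

### 4.2. Recovering the dots

We make the next choices once for each color, independently of $I$. Decompose the target of $\operatorname{coev}\colon\mathbb 1\to B_sB_s$. As in the last proof, there is a sign $\eta_s$ and a component
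$$\iota_s\colon\mathbb 1\to D_s:=B_sU_{-\eta_sL(s)}$$
such that $\iota_sB_s$ is a split monomorphism. Put $a_s=2\eta_sL(s)$. Dualizing gives $\rho_s\colon D_sU_{a_s}\to\mathbb 1$ such that $B_s\rho_s$ is a split epimorphism. Let $r_s=\rho_s\circ(\iota_sU_{a_s})\in R_{a_s}$ be the barbell.

Let $s\in I$. By self-duality $\Psi(D_s)$ is left free, on generators of degrees $0$ and $-a_s$. The splitting of $\iota_sB_s$ forces $\bar\Psi(\iota_s)\ne0$. The splitting of $B_s\rho_s$ forces $\Psi(\rho_s)$ to be surjective, since $\Psi(B_s)$ is right free.

So $\Psi(D_s)$ has a homogeneous left basis $\{\mathbf i,\mathbf d\}$ with $\mathbf i=\Psi(\iota_s)(1)$ and $\Psi(\rho_s)(\mathbf de_{a_s})=1$. Define operators on $C$ by
$$\mathbf d\,f=\sigma_s(f)\,\mathbf d+\partial_s(f)\,\mathbf i. \tag{4.1}$$
Put $K_s=K_{a_s}$ and $\alpha_s=(r_s)_I$. Applying $\Psi(\rho_s)$ to (4.1) gives $\sigma_s(f)=K_s(f)-\partial_s(f)\alpha_s$. Since $\mathbf i$ is central, (2.2) holds. The operator $\partial_s$ has degree $-a_s$.

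**Lemma 4.2.** *Let $\underline w$ be a reduced word for $w_I$. The functionals $\varepsilon\partial_{\underline y}$, for the distinct alternating subwords $\underline y$ of $\underline w$, form a basis of $C^*$. If $I=\{s,t\}$ and $m_{st}\ge3$, then $\eta_s=\eta_t$.*

*Proof.* For any word $\underline y$ in $I$, let $M(\underline y)\subset C^*$ be the span of the matrix coefficients of the right module $\bar\Psi(D_{s_1}\cdots D_{s_n})$. It is stable under precomposition with right multiplications. It is also stable under the $K_a$, because $XU_a\cong U_aX$. So (4.1) gives
$$M(\underline ys)=M(\underline y)+M(\underline y)\sigma_s+M(\underline y)\partial_s=M(\underline y)+M(\underline y)\partial_s.$$
Thus $M(\underline y)$ is spanned by the functionals attached to subwords of $\underline y$. Replacing $ss$ by $s$ does not change $M(\underline y)$. By induction on length, alternating subwords suffice.

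The element $b_I$ is a $\mathbb Z[A]$-combination of the $b_{\underline y}$ for subwords $\underline y$ of $\underline w$. So a shift of $P$ is a summand of some such $B_{\underline y}$, and $M(\underline w)=C^*$ by Lemma 4.1. There are $|W_I|=\dim C$ alternating subwords, so we have a basis.

The values of $\operatorname{pos}$ on the degrees of $C$ span an interval of length $2\operatorname{pos}L(w_I)$, by Lemma 4.1. If $\eta_s\ne\eta_t$, this requires the subword of all the letters $s$, and the subword of all the letters $t$, to be alternating. Then $m_{st}=2$. ∎

Let $\{f_y\}_{y\in W_I}$ be the dual basis of $C$. We say that $f_y$ has *length* $\ell(y)$.

### 4.3. Recovering the characters

We must compare the algebras $C$ for different $I$. Write ${}^aX=U_{-a}XU_a$, for objects and for morphisms. Choose an isomorphism $\theta\colon{}^aD_s\to D_s$, and put
$$\iota'=\theta\circ{}^a\iota_s,\qquad\rho'={}^a\rho_s\circ(\theta^{-1}U_{a_s}).$$

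The morphisms $\phi\colon\mathbb 1\to D_s$ for which $\phi B_s$ does not split form a hyperplane, because $B_s$ occurs once in $D_sB_s$. For any $I\ni s$, the kernel of $\bar\Psi$ is contained in this hyperplane, and has codimension at most one. So the two agree.

Hence $\bar\Psi(\iota')=c\,\bar\Psi(\iota_s)$ for a scalar $c$ which is independent of $I$. In the same way $\bar\Psi(\rho')=c'\,\bar\Psi(\rho_s)$. Define
$$\chi_s(a)=cc',\qquad q_s=\chi_s(a_s),\qquad\zeta_{st}=\chi_t(a_s)\chi_s(a_t).$$

**Lemma 4.3.** *Each $\chi_s$ is a character, and for $s\in I$ we have*
$$\varepsilon\partial_sK_a=\chi_s(a)\,\nu(a,a_s)^{-1}\,\varepsilon\partial_s. \tag{4.2}$$
*If $\eta$ is constant on $I$, then $C$ is a Demazure system with $q_{st}=\chi_t(a_s)\nu(a_s,a_t)^{-1}$.*

Since $\nu$ is alternating, it cancels out of $q_s$ and $\zeta_{st}$.

*Proof.* The bijection $\Theta(d)=\Psi(\theta)(e_a^{-1}de_a)$ of $\Psi(D_s)$ is graded, and $K_a$-semilinear on both sides. Modulo $\mathfrak m\Psi(D_s)$ we have $\Theta(\mathbf i)=c\,\mathbf i$. Evaluating $\Psi(\rho')$ on $\Theta(\mathbf d)e_{a_s}$ gives, again modulo $\mathfrak m\Psi(D_s)$, that $c'\,\Theta(\mathbf d)=\nu(a,a_s)\,\mathbf d$. Applying $\Theta$ to (4.1) now gives (4.2).

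Suppose that $\eta$ is constant on $I$. Then $C_0=\Bbbk$ and $C_{-a_s}=0$. So $K_aK_b=K_{a+b}$, and taking $I=\{s\}$ shows that $\chi_s$ is a character.

By degree, $\Theta(\mathbf d)\in\Bbbk\mathbf d$ and $\Theta(\mathbf i)=c\,\mathbf i+g\,\mathbf d$ for some $g\in C$. The latter commutes with $f_s$, and $\partial_s(f_s)=1$, so $g=0$. Therefore (4.2) holds without the factor $\varepsilon$, and $K_a$ commutes with $\sigma_s$. It follows that $f_s$ and $\alpha_s=K_s(f_s)-\sigma_s(f_s)$ are eigenvectors of $K_a$, with the eigenvalue appearing in (4.2). This proves (2.1).

If $\underline y$ is not alternating, then $\varepsilon\partial_{\underline y}$ is a combination of the functionals of proper subwords. These have different degrees, so $\varepsilon\partial_{\underline y}=0$. Thus every basis functional kills the image of $\partial_s^2$, and $\partial_s^2=0$. Finally, (2.4) with $f=g=f_s$ gives $\partial_s(\alpha_s)=1+q_s$. ∎

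Define a coroot $\alpha_s^\vee\colon R_{a_s}\to\Bbbk$ by $\alpha_s^\vee(r)=\varepsilon\partial_s(r_{\{s\}})$. For $I=\{s\}$ we have $({}^ar)_I=\nu(a,a_s)K_a(r_I)$, so (4.2) gives
$$\alpha_s^\vee({}^ar)=\chi_s(a)\,\alpha_s^\vee(r). \tag{4.3}$$

**Lemma 4.4.** *For $r\in R_{a_s}$ and any $I\ni s$, we have $\varepsilon\partial_s(r_I)\ne0$ if and only if $\alpha_s^\vee(r)\ne0$.*

*Proof.* Put $D=D_s$. The morphism $DrD$ goes from $DU_{a_s}\oplus D$ to $D\oplus DU_{-a_s}$. Let $\phi\in\operatorname{End}(D)$ be its component between the two copies of $D$. We show, for each $I$, that $\phi$ is invertible exactly when $\varepsilon\partial_s(r_I)\ne0$.

The map $\bar\Psi(Dr)$ sends $\mathbf de_{a_s}$ to $\varepsilon\partial_s(r_I)\,\mathbf i$, and kills $\mathbf ie_{a_s}$. If the scalar is zero then $\bar\Psi(\phi)=0$.

Otherwise the image of $\bar\Psi(DrD)$ is a copy of $\bar\Psi(D)$, which is generated in degree $-a_s$ and is nonzero in degree $0$. Degree $-a_s$ of the source, and degree $0$ of the target, both lie in the summands $\bar\Psi(D)$. So $\bar\Psi(\phi)\ne0$. The graded pieces of $\bar\Psi(D)$ are one-dimensional, so $\phi$ is not nilpotent, and hence it is invertible. ∎

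### 4.4. The two-color constraints

Let $I=\{s,t\}$ and $m=m_{st}<\infty$. Call $s,t$ *linked* if $m\ge3$, $a_s=a_t$, and both $\partial_s(\alpha_t)$ and $\partial_t(\alpha_s)$ are nonzero in $C$.

**Proposition 4.5.**

1. *If $m=2$ then $\zeta_{st}=1$.*
2. *If $m$ is odd then $s,t$ are linked.*
3. *If $s,t$ are linked then $\chi_s=\chi_t$. If also $q_s\ne1$, then $q_s\ne-1$ and $\Phi_m(q_s)=0$.*
4. *If $m=2d\ge4$ and $s,t$ are not linked, then $\Phi_d(q_sq_t\zeta_{st})=0$. If also $\zeta_{st}\ne1$, then $a_s\ne a_t$ and $\alpha_s^\vee=\alpha_t^\vee=0$.*

*Proof.* (1) We have $\partial_s(f_t)=\partial_t(f_s)=0$. For $\eta_s=\eta_t$ this follows from the definition of the dual basis. For $\eta_s\neq\eta_t$ it holds by degree.

By (2.2) and (4.2), the pair of functionals $(\varepsilon\partial_t\partial_s,\ \varepsilon\partial_s\partial_t)$ takes the value $(1,q_{ts})$ on $f_sf_t$, and $(q_{st},1)$ on $f_tf_s$. But $\varepsilon$, $\varepsilon\partial_s$ and $\varepsilon\partial_t$ all kill $\mathfrak m^2$, so $\dim\mathfrak m^2\le1$. Hence $q_{st}q_{ts}=1$.

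From now on $m\ge3$, so $C$ is a Demazure system. We make two observations, valid whenever the product respects length, for instance when $a_s=a_t$.

First, let $f,g$ have lengths $1$ and $m-1$, and let $s_1\cdots s_m$ be alternating. The Leibniz rule and $\partial^2=0$ give
$$\partial_{s_1}\cdots\partial_{s_m}(fg)=\partial_{s_m}(f)\cdot\partial_{s_1}\cdots\partial_{s_{m-1}}(g)+\partial_{s_1}(\sigma_{s_2}\cdots\sigma_{s_m}f)\cdot\partial_{s_2}\cdots\partial_{s_m}(g). \tag{4.4}$$
The two functionals of $g$ on the right are independent. So for $f\ne0$ there is some $g$ with $fg\ne0$.

Second, suppose that Lemma 2.2(a) applies with $n=m/2$, or that Lemma 2.2(b) applies with $n=m$ and $\alpha_s\ne0$. We claim that
$$\Phi_n(Q)=0. \tag{4.5}$$
Take $f=f_s$ in case (a) and $f=\alpha_s$ in case (b). Choose $g$ of length $m-1$ with $fg\ne0$. Then $Z_1$, $Z_2$ and $Z_3^n$ all kill $f\otimes g$. By (2.5), $z^n$ vanishes on the one-dimensional space of length $m$.

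Now let $0<i<n$. By (2.6) and Lemma 4.2, we can choose $f,g$ of lengths $im/n$ and $m-im/n$ such that $z^i(f)$ and $z^{n-i}(g)$ are nonzero. For reasons of length, only the term $Z_3^{n-i}Z_1^i$ of (2.5) survives on $f\otimes g$. So $0=z^n(fg)$ is a nonzero multiple of $\binom ni_Q$. Now (4.5) follows from (2.7).

(2) Here $a_s=a_t$. The two instances of (4.4) are proportional, since there is only one dimension in length $m$. Comparing them shows that $\partial_s\sigma_t\cdots\sigma_s$ is a nonzero multiple of $\partial_t$ on elements of length one. In particular it does not kill $f_t$.

If $\partial_s(\alpha_t)=0$, then $\alpha_t\in\Bbbk f_t$, and both $\sigma_s$ and $\sigma_t$ preserve $\Bbbk f_t$. This is a contradiction. By symmetry, $s,t$ are linked.

(3) Put $\gamma=\partial_s(\alpha_t)\in\Bbbk^\times$. Computing $\partial_sK_a(\alpha_t)$ in two ways gives $\chi_s=\chi_t$. Suppose $q=q_s\ne1$. Then $\alpha_t^2=q\alpha_t^2$ by (2.2), so
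$$0=\partial_s(\alpha_t^2)=\gamma\bigl((1+q)\alpha_t-\gamma\alpha_s\bigr).$$
As $\alpha_s\ne0$, we get $q\ne-1$ and $\alpha_t\in\Bbbk^\times\alpha_s$. Rescale $\alpha_t$ and $\partial_t$ inversely so that $\alpha_t=\alpha_s$. Then Lemma 2.2(b) and (4.5) apply.

(4) Bigrade the vector space $C$ by the numbers of letters $s$ and $t$ in $y$. If $a_s\ne a_t$, then $C_{a_s}=\Bbbk f_s$ and $C_{a_t}=\Bbbk f_t$ by positivity. If $a_s=a_t$, then after exchanging colors we may assume $\alpha_s\in\Bbbk f_s$.

An element of $\mathfrak m$ is determined by its images under the bihomogeneous operators $\partial_s$ and $\partial_t$. So the Leibniz rule and induction on length show the following. If $a_s\ne a_t$, the product is bigraded. If $a_s=a_t$, the product respects the increasing filtration by the number of letters $t$.

In the second case pass to the associated graded algebra. It is again a Demazure system, with $\alpha_t$ replaced by its component in $\Bbbk f_t$. In both cases we now have $\partial_s(\alpha_t)=\partial_t(\alpha_s)=0$.

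Let $g\in\Bbbk f_s$ satisfy $f_tg=gK_s(f_t)$. Applying $\partial_t$ gives
$$g=\zeta_{st}\,g. \tag{4.6}$$
So $\zeta_{st}\ne1$ forces $\alpha_s=0$, and likewise $\alpha_t=0$. Thus Lemma 2.2(a) and (4.5) apply, proving the first claim.

If $\zeta_{st}\ne1$, we also get $q_s=q_t=-1$ from (2.3). This rules out $a_s=a_t$, which would give $\zeta_{st}=q_sq_t=1$. So $C$ itself is bigraded, and (4.6) applies to $g=r_I$ for every $r\in R_{a_s}$. By Lemma 4.4, $\alpha_s^\vee=0$, and similarly $\alpha_t^\vee=0$. ∎

An infinite dihedral group has no longest element. The next lemma is the substitute, and it is our only use of the Hom formula.

**Lemma 4.6.** *Suppose that $\mathcal C$ satisfies the Hom formula. If $\alpha_s^\vee\ne0$ and $\zeta_{st}\ne1$, then $a_s=a_t$ and $\chi_s=\chi_t$.*

*Proof.* Put $D=D_t$, $a=a_s$ and $b=a_t$, and take $\bar\Psi$ for $I=\{t\}$. This functor kills left multiples by elements of $R$ of nonzero degree. So $\iota_t$ and $\rho_t$ generate the free rank one modules $\operatorname{Hom}^\bullet(\mathbb 1,D)$ and $\operatorname{Hom}^\bullet(DU_b,\mathbb 1)$.

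The module $\operatorname{End}^\bullet(D)$ is free of rank two over the graded local ring $R$. It therefore has a homogeneous basis $\{\mathrm{id},\phi_0\}$, where $\phi_0$ generates the kernel of precomposition with $\iota_t$. The broken line $\iota_t\rho_t$ has degree $b$ and is not killed by $\bar\Psi$. So $\phi_0$ has the same two properties.

Normalize $\theta\colon{}^aD\to D$ so that $\iota'=\iota_t$. Then $\rho'=\chi_t(a)\rho_t$. For $r\in R_a$ consider
$$\phi_r=(Dr)\circ(U_a\theta)^{-1}-rD\ \colon\ U_aD\to D.$$
It kills $\iota_t$, so $\phi_r=r'\phi_0$ for some $r'\in R_{a-b}$. The interchange law gives
$$\rho_t\circ(\phi_rU_b)=\bigl(\chi_t(a)\,{}^br-r\bigr)\rho_t.$$
Write $\rho_t\circ(\phi_0U_b)=r''\rho_t$ with $r''\in R_b$. By (4.3),
$$(\zeta_{st}-1)\,\alpha_s^\vee(r)=\alpha_s^\vee(r'r'').$$

Suppose $\alpha_s^\vee(r)\ne0$. Since $\mathfrak m^2=0$ for $I=\{s\}$, the element $r'$ must be a nonzero scalar. So $a=b$ and $\bar\Psi(\phi_r)\ne0$, which means $\alpha_t^\vee(r)\ne0$. Thus $\alpha_s^\vee$ and $\alpha_t^\vee$ are proportional, and (4.3) gives $\chi_s=\chi_t$. ∎

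### 4.5. Proof of Theorem 1.3

Theorem 3.6 shows that (1) implies (2), and (2) clearly implies (3). Suppose we are given a categorification.

Define blocks by the equivalence relation generated by two kinds of pairs: linked pairs, and pairs with $a_s=a_t$, $\chi_s=\chi_t$ and $q_s^2\ne1$. By Proposition 4.5(2) and (3), blocks are unions of conjugacy classes, and $L$, $\eta$ and $\chi$ are constant on them. In a block with several elements, $q_s=1$ or $q_s^2\ne1$.

Let $s,t$ be in one block, with $m_{st}<\infty$ and $q_s\ne1$. Then $a_s=a_t$ and $\zeta_{st}=q_s^2\ne1$. So $s,t$ are linked, by Proposition 4.5(1), (2) and (4). Now (T1) follows from Proposition 4.5(3). Condition (T3) is Proposition 4.5(4).

If $s$ is not fermionic, then $\alpha_s^\vee\ne0$. Indeed, either $\alpha_s^\vee(r_s)=1+q_s\ne0$, or $s$ is linked to some $s'$ and $\alpha_s^\vee(r_{s'})\ne0$ by Lemma 4.4. So Proposition 4.5(1) and (4) give (T2) whenever $m_{st}<\infty$.

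It remains to treat (T2) when $m_{st}=\infty$. If the Hom formula holds, it follows from Lemma 4.6 and the definition of the blocks.

Suppose instead that $L$ is generic. If two blocks are joined by some finite label, then (T2) for that pair implies (T2) for all pairs from those blocks. Otherwise $\zeta_{st}$ appears in no other condition, and we may reset it to $1$ without changing the other unknowns.

Finally, replace $\chi_s$ by $\chi_s^{\eta_s}$, to pass from $a_s$ to the normalization $2L(s)$ of Definition 1.2. This preserves $q_s$, and replaces $\zeta_{st}$ by $\zeta_{st}^{\eta_s\eta_t}$. By Lemma 4.2 the three conditions are unaffected. ∎

## 5. Examples

We prove Corollary 1.4 by solving (T1)–(T3).

**(1)** If $S$ is a single conjugacy class, take $\chi_s=1$. If all finite labels are even, the blocks are singletons. Make every color fermionic, and for $m_{st}=2d$ let $\zeta_{st}$ be a root of $\Phi_d$. These two cases cover all dihedral groups.

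The remaining types are $B_n$, $\tilde B_n$, $\tilde C_n$ and $\tilde G_2$. Take all $\zeta_{st}=1$ between different blocks. In the first three types, put $q_t=-1$ on each terminal node attached by a label $4$, and $q_s=1$ elsewhere. In type $\tilde G_2$, let $q_t$ be a root of $\Phi_3$ on the terminal node attached by the label $6$, and put $q_s=1$ elsewhere.

**(2)** There are two blocks, and each contains a label $3$. So $q_s^3=q_t^3=1$ by (T1), and $\zeta_{st}=1$ by (T2). Then (T3) says $q_sq_t=-1$, which forces characteristic $2$. In characteristic $2$ the trivial characters form a twist, in agreement with [AE].

**(3)** Let $m_{ss'}=3$, $m_{st}=4$ and $m_{s't}=6$. The blocks are $\{s,s'\}$ and $\{t\}$. By (T3), the single scalar $Q=q_sq_t\zeta_{st}$ satisfies both
$$1+Q=0\qquad\text{and}\qquad1+Q+Q^2=0.$$
This is impossible in any field.

**(4)** In characteristic $2$ the trivial characters work, so assume $\operatorname{char}\Bbbk\ne2$. Let $s$ be in the block of type $A_{n-1}$, and let $t$ be the other node. That block contains both labels $2$ and $3$, so (T1) gives $q_s=1$. Then $\zeta_{st}=1$ and $q_t=-1$.

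Write $a=ga'$ and $b=gb'$ with $g=\gcd(a,b)$. Put $x=\chi_s(2g)$ and $y=\chi_t(2g)$. The equations become
$$x^{a'}=1,\qquad x^{b'}y^{a'}=1,\qquad y^{b'}=-1.$$
So the order of $y$ is even and divides $(a')^2$, and $a'$ must be even. Conversely, if $a'$ is even then $b'$ is odd, and $(x,y)=(1,-1)$ is a solution.

**(5)** With ordinary grading shifts, conjugation by $U_a$ is the identity functor, so every $\chi_s$ is trivial. If $L(s)\ne L(t)$ and $m_{st}=2d\ge4$, Proposition 4.5(4) gives $\Phi_d(1)=0$. This holds only when $d$ is a power of the characteristic. ∎
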